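\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Vc}{\operatorname{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
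\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Hopf covers of fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Hopf cover} of a fusion category $\cC$ is a surjective tensor functor $\Rep(H)\to\cC$, where $H$ is a semisimple Hopf algebra. We prove that a weakly group-theoretical fusion category has a Hopf cover if and only if it is integral, and that $H$ can be built from group algebras and their duals by two extensions. It follows that every weakly group-theoretical semisimple Hopf or quasi-Hopf algebra embeds in a twist of a semisolvable Hopf algebra. This gives a form of Burnside's $p^aq^b$ theorem which is valid for all semisimple Hopf algebras.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide when a weakly group-theoretical fusion category $\cC$ has a \emph{Hopf cover}, that is, when it is a quotient of the representation category of a semisimple Hopf algebra $H$. For this the Frobenius-Perron dimensions of the objects of $\cC$ must be integers, and we show that there is no other obstruction. Moreover, $H$ can be chosen to fit into exact sequences of Hopf algebras
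\begin{equation}\label{eq:type}
\ku\to H_1\to H\to \ku\Gamma\to\ku,\qquad \ku\to\ku^R\to H_1\to\ku^A\to\ku,
\end{equation}
where $R$, $A$, $\Gamma$ are finite groups, $A$ is abelian, and every prime dividing $\dim H$ divides $\FPdim(\cC)$. If $\cC$ is not integral, it is still a quotient of a fusion category whose integral part is $\Rep(H)$ for such an $H$ (Theorem \ref{thm:main}).

The problem has two origins. The first is the fact that every class $\omega\in H^3(G,\ku^\times)$ becomes trivial on some finite group mapping onto $G$, so that $\Vc_G^\omega$ has a Hopf cover. In physics this is the resolution of anomalies by symmetry extension \cite{WWW,Ta}. Its analogue for fusion categories is studied through examples in \cite{PRR}. Nikshych's Hopf algebras \cite{Ni} are Hopf covers of certain Tambara-Yamagami categories which are not group-theoretical, and fiber functors on equivariantizations are classified in \cite{GGM}. We know of no earlier general existence theorem beyond the pointed case.

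The second origin is Andruskiewitsch's question whether all semisimple Hopf algebras arise from group algebras by standard constructions, such as duals, extensions and twists (\cite[Question 2.6]{A1}, \cite[\S2.3]{A2}). Natale \cite{Na2} proved this in dimension less than $60$. Montgomery asked whether Burnside's theorem holds for semisimple Hopf algebras, and Galindo and Natale \cite{GaN} showed that its literal form fails. Etingof, Nikshych and Ostrik \cite{ENO2} proved it for fusion categories. Their theorem builds $\Rep(H)$ through intermediate categories which need not have fiber functors, so it does not by itself build $H$ by operations on Hopf algebras. Hopf covers supply such a construction. Namely, we show that every weakly group-theoretical semisimple Hopf algebra is a Hopf subalgebra of a twist of a Hopf algebra of the form \eqref{eq:type}, and similarly for quasi-Hopf algebras (Corollary \ref{cor:cayley}). In particular, every semisimple Hopf algebra of dimension $p^aq^b$ embeds in a twist of a semisolvable Hopf algebra of dimension $p^cq^d$ (Corollary \ref{cor:burnside}). Embeddings of this kind were used by Gelaki \cite{Ge} to construct non-semisimple quasi-Hopf algebras.

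Thus Andruskiewitsch's question has a positive answer for all weakly group-theoretical Hopf algebras once passage to a Hopf subalgebra is added to the list of constructions. We make no claim about the list without this addition. We also do not decide whether every integral fusion category is weakly group-theoretical \cite[Question 2]{ENO2}; all examples known to us are.

Our approach comes from the paper \cite{EG} of Etingof and Galindo. There graded extensions of pointed categories are treated as orthogonal representations $V$ over $\F_p$, objects of dimension $\sqrt p$ correspond to reflections, and an obstruction is shown to vanish by adding orthogonal summands to $V$. The main obstruction to a fiber functor is the equivariant Witt class of $V$. We remove it by enlarging the group together with $V$. We add a summand on which the group acts in two ways, so that the summand can be forgotten for one action and cancels $V$ for the other. The only invariant which survives is the determinant, that is, the parity of the number of reflections. Two further ingredients are adapted from elsewhere. One is the reduction of orthogonal representations to dimension two by induction, as in \cite{De}. The other is Sabidussi's observation that a vertex-transitive graph has a multiple which is a Cayley graph \cite{Sa}.

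Here is the plan of the paper. Section 2 contains preliminaries on graded fusion categories and their categories of bimodules. Section 3 treats quadratic spaces and the extensions attached to them. In Section 4 we define deformations and find the Witt classes which they remove. In Section 5 we construct Hopf covers and derive the embedding theorems.

\section{Preliminaries on fusion categories and graded extensions}

\subsection{Fusion categories and Hopf algebras}

We work over an algebraically closed field $\ku$ of characteristic zero and use \cite{EGNO} as a general reference. Groups are finite unless stated otherwise.

A tensor functor $\cD\to\cC$ between fusion categories is \emph{surjective} if every simple object of $\cC$ is a summand of the image of an object. We then call $\cC$ a \emph{quotient} of $\cD$. A fusion category is \emph{integral} if all its objects have integer Frobenius-Perron dimension. Tensor functors preserve these dimensions, and quotients of integral categories are integral \cite[Corollary 8.36]{ENO1}. A \emph{fiber functor} is a tensor functor to $\Vc$, or equivalently a module category of rank one. It identifies the category with $\Rep(H)$ for a semisimple Hopf algebra $H$.

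A fusion category is \emph{group-theoretical} if it is Morita equivalent to a pointed one, and \emph{weakly group-theoretical} if it is Morita equivalent to an iterated graded extension of $\Vc$. It is \emph{solvable} if the grading groups can be taken cyclic. The last two properties pass to Drinfeld centers and fusion subcategories, and $\Rep(G)$ is solvable only if $G$ is \cite[Propositions 4.1, 4.5]{ENO2}. We use the first two terms also for a semisimple (quasi-)Hopf algebra whose representation category has the property. If $\cC$ is weakly group-theoretical, its simple objects of integer dimension span a fusion subcategory $\cC_{\rm int}$ \cite[Theorem 3.10]{GeN}.

We say that a Hopf algebra $H$ has \emph{type} $(R,A,\Gamma)$ if there are exact sequences \eqref{eq:type} with $A$ abelian. Then $\ku\subset\ku^R\subset H_1\subset H$ is a series of Hopf subalgebras, each normal in the next, with commutative or cocommutative factors. So $H$ is \emph{semisolvable} in the sense of \cite{MW}.

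\subsection{Covers of groups}\label{sec:covers}

Fix a class $\fX$ of finite groups which is closed under subgroups, quotients and extensions. It serves only to control primes and solvability, and on a first reading one may take all finite groups. A \emph{cover} is a surjective homomorphism between groups in $\fX$.

\begin{lemma}\label{lem:kill}
Let $G\in\fX$ and $n\ge2$, and let $M$ be a finite $G$-module or $\ku^\times$. Every class in $H^n(G,M)$ vanishes on some cover of $G$.
\end{lemma}

\begin{proof}
This is well known. We may replace $\ku^\times$ by its torsion subgroup. A free profinite group mapping onto $G$ has cohomological dimension at most one, so the class vanishes on one of its finite quotients $R\to G$. Replace $R$ by a minimal subgroup mapping onto $G$. The kernel then lies in the Frattini subgroup of $R$. Hence it is nilpotent and its prime divisors divide $|G|$, so $R\in\fX$.
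\end{proof}

For a finite set $Y$ we write $G\wr Y=G^Y\rtimes\Sym(Y)$. Let $L\subset G$ be a subgroup and let $Y\ni1$ be a set of representatives of $G/L$. The equations $gy=y'\,l(g,y)$, with $y,y'\in Y$ and $l(g,y)\in L$, define the \emph{monomial homomorphism} $\iota:G\to L\wr Y$. For $g\in L$ the element $\iota(g)$ fixes $1\in Y$, and its component at this point is $g$. Wreath products are only auxiliary and need not lie in $\fX$.

\subsection{Graded fusion categories}\label{sec:graded}

All gradings are faithful. Let $\cD=\bigoplus_{g\in G}\cD_g$ be a graded fusion category. For a subgroup $S$ we write $\cD_S$ for the part of $\cD$ supported on $S$, and $X_S$ for the corresponding part of an object $X$. We use three operations.

\begin{enumerate}
\item For a homomorphism $f:R\to G$, the \emph{pullback} $f^*\cD$ is the $R$-graded category $\bigoplus_r\cD_{f(r)}\boxtimes r\subset\cD\boxtimes\Vc_R$.
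\item For another $G$-graded category $\cE$, the \emph{product} $\cD\boxtimes_G\cE$ is $\bigoplus_g\cD_g\boxtimes\cE_g$.
\item The \emph{wreath product} $\cD\wr Y=\cD^{\boxtimes Y}\rtimes\Sym(Y)$ is graded by $G\wr Y$.
\end{enumerate}

Each operation preserves the existence of a fiber functor. For (3), the $Y$-th tensor power of a fiber functor is $\Sym(Y)$-invariant. So it extends to a fiber functor on $\cD\wr Y$ which is the usual one on $\Vc_{\Sym(Y)}$.

A \emph{lifting} of a subgroup $K\subset G$ to $\cD$ is a tensor functor $\Vc_K\to\cD$ sending each $k$ to an object $\delta_k\in\cD_k$. It makes $B_K=\bigoplus_{k\in K}\delta_k$ an algebra. We denote by $\cC(\cD,K)$ the fusion category of $B_K$-bimodules in $\cD$; it is Morita equivalent to $\cD$. Liftings pass to subgroups, pullbacks and products, and a lifting of $K$ to $\cD$ gives a lifting of $K\wr Y$ to $\cD\wr Y$.

\begin{lemma}\label{lem:restrict}
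Let $K$ be lifted to $\cD$, and let $S$ be a subgroup with $G=SK$.
\begin{enumerate}
\item[(a)] The functor $X\mapsto X_S$ is a surjective tensor functor from $\cC(\cD,K)$ to $\cC(\cD_S,S\cap K)$.
\item[(b)] Suppose that $S\cap K=1$, that $\cD_e=\Vc_A$ with $A$ abelian, and that $\cD_S$ has a fiber functor. Then $\cC(\cD,K)\cong\Rep(H)$ for a Hopf algebra $H$ of type $(S,A,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $B=B_K$ and $B'=B_{S\cap K}$. For a right $B$-module $X$ the action maps $X_g\otimes\delta_k\to X_{gk}$ are isomorphisms. Since $G=SK$, this gives $X_S\otimes_{B'}B\cong X$. For bimodules $X,X'$ we obtain $X_S\otimes_{B'}X'\cong X\otimes_BX'$. Taking the parts supported on $S$, we see that the canonical map $X_S\otimes_{B'}X'_S\to(X\otimes_BX')_S$ is an isomorphism. So we have a tensor functor. It is surjective because a $B'$-bimodule $X$ in $\cD_S$ is a summand of $(B\otimes_{B'}X\otimes_{B'}B)_S$.

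(b) By (a) we have tensor functors $\cC(\cD,K)\to\cD_S\to\Vc$, the first of them surjective. They give Hopf algebras $H_1\subset H$ with $\Rep(H_1)=\cD_S$ and $\Rep(H)=\cC(\cD,K)$. The grading of $\cD_S$ gives a central Hopf subalgebra $\ku^S\subset H_1$ \cite[Theorem 3.8]{GeN}. The quotient by it has representation category $\Vc_A$, so it is $\ku^A$.

The $B$-bimodules in $\Vc_K$ form a fusion subcategory $\Rep(K)$, on which $X\mapsto X_S=X_e$ is the usual fiber functor. Hence there is a surjection $\pi:H\to\ku K$ which is trivial on $H_1$. Thus $H_1\subset H^{\operatorname{co}\pi}$, and both have dimension $|S||A|=\dim H/|K|$. So they are equal, and $H_1$ is normal with quotient $\ku K$.
\end{proof}

The next lemma is our version of Sabidussi's construction.

\begin{lemma}\label{lem:regular}
Let $K\subset G$ be lifted to $\cD$, and let $f:R\to G$ be a cover. There are a cover $\rho:S\to G$, a subgroup $K'\subset\rho^{-1}(K)$, and an embedding $R\subset S$ with $\rho|_R=f$, such that $S=RK'$, $R\cap K'=1$, and $\cC(\cD,K)$ is a quotient of $\cC(\rho^*\cD,K')$.
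\end{lemma}

\begin{proof}
Let $M=f^{-1}(K)$, so that $R/M=G/K$. Let $S$ consist of the pairs $(g,\sigma)$, where $g\in G$ and $\sigma$ is a permutation of the set $R$ which commutes with right multiplication by $M$ and induces $g$ on $G/K$. This is an extension of $G$ by $M^{G/K}$. Let $K'$ be the stabilizer of the point $1\in R$. Left multiplication embeds $R$ in $S$ as a simply transitive subgroup, so $S=RK'$ and $R\cap K'=1$.

Choose an isomorphism of right $M$-sets $R\cong G/K\times M$ over $G/K$. It embeds $G\times M$ in $S$ as a transitive subgroup meeting $K'$ in $K\times1$. By Lemma \ref{lem:restrict}(a), the category $\cC(\rho^*\cD,K')$ maps onto $\cC(\cD\boxtimes\Vc_M,K)=\cC(\cD,K)\boxtimes\Vc_M$, which maps onto $\cC(\cD,K)$.
\end{proof}

\section{Quadratic spaces and extensions of pointed categories}

\subsection{Quadratic spaces with a group action}

By a \emph{space} we mean a finite sum $V=\bigoplus_pV_p$, where $V_p$ is a finite dimensional vector space over $\F_p$ with a quadratic form whose polar form is non-degenerate. The prime $2$ is allowed. We require the underlying group of a space to lie in $\fX$. Fixing primitive $p$-th roots of unity, we also regard $V$ as a metric group. We write $V^-$ for $V$ with the opposite form.

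A \emph{Lagrangian} is a subgroup $U=U^\perp$ on which the form vanishes. We recall some standard facts. Every Lagrangian has a Lagrangian complement, and $O(V)$ is transitive on Lagrangians. If $V_p\neq0$ has Lagrangians, they form two \emph{families}, and $U,U'$ are in the same family exactly when $\dim U/(U\cap U')$ is even. For odd $p$, an isometry preserves each family exactly when it has determinant $1$. If $\dim V_p=2n$, each family has $\prod_{i=1}^{n-1}(p^i+1)$ members.

A \emph{$G$-space} is a space with an action of $G$ by isometries. It is \emph{metabolic} if it has a $G$-invariant Lagrangian. The \emph{Witt group} $W(G)$ consists of the classes of $G$-spaces, where $[V]=[V']$ if and only if $V^-\oplus V'$ is metabolic. We have pullback maps, and induction maps $\Ind_L^G:W(L)\to W(G)$ which send $V$ to $\iota^*(V^Y)$. Also
\begin{equation}\label{eq:four}
4\,W(G)=0.
\end{equation}
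Indeed, if $a^2+b^2=-1$ in $\F_p$, the graph of $(v,w)\mapsto(av+bw,\,aw-bv)$ is an invariant Lagrangian in $V_p^{\oplus4}$.

A \emph{$G$-pair} $(V,U)$ is a $G$-space with a Lagrangian $U$, not necessarily invariant. It is \emph{split} if $U$ has a $G$-invariant Lagrangian complement. Sums of split pairs are split.

\begin{lemma}\label{lem:split}
If $(V,U)$ is a $G$-pair and $V$ is metabolic, then there is a split $G$-pair whose sum with $(V,U)$ is split.
\end{lemma}

\begin{proof}
We may assume that $V=V_p$. First add a hyperbolic plane with trivial action and one of its two isotropic lines; this is a split pair. Extending an invariant Lagrangian by the appropriate one of these lines, we obtain an invariant Lagrangian $L$ such that $\dim(U\cap L)$ is even.

Let $U''$ be any Lagrangian complement of $L$. Then $U$ and $U''$ are in the same family. Put $I=U\cap U''$. There is an orthogonal decomposition $V=(I\oplus I^*)\oplus(T\oplus T^*)$ into hyperbolic spaces with $U=I\oplus T$ and $U''=I\oplus T^*$, and $\dim T$ is even. Let $U'$ be the sum of $I^*$ and the graph of a non-degenerate alternating form $T\to T^*$. It is a Lagrangian complement of both $U$ and $U''$.

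The pair $(V^-\oplus V,\,U'\oplus U'')$ is split by the diagonal. Its sum with $(V,U)$ is $(V\oplus V^-\oplus V,\,U\oplus U'\oplus U'')$. This pair is split by the sum of the diagonal of the first two summands and of $L$ in the third.
\end{proof}

The following is part of the description of Sylow $2$-subgroups in \cite{CF}.

\begin{lemma}\label{lem:sylow}
Let $P$ be a $2$-group and let $V$ be a $P$-space of odd dimension over $\F_p$, where $p$ is odd. Then $V$ is an orthogonal sum of a one-dimensional $P$-space and of spaces induced from two-dimensional spaces over subgroups of $P$.
\end{lemma}

\begin{proof}
The two quadratic planes have orthogonal groups of orders $2(p\pm1)$. Let $\Pi$ be the one for which this order is divisible by $8$. Then $|O(\Pi)|$ and $p^2-1$ have the same $2$-part. Forms over $\F_p$ are classified by dimension and discriminant, so $V\cong\Pi^{\oplus n}\oplus\ell$ for a line $\ell$. We have $|O(V)|=2p^{n^2}\prod_{i=1}^n(p^{2i}-1)$, and $p^{2i}-1$ has the same $2$-part as $i(p^2-1)$. Hence $(O(\Pi)^n\rtimes\mathbb S_n)\times O(\ell)$ has odd index in $O(V)$, and it contains a conjugate of the image of $P$. The orbits of $P$ on the $n$ planes give the induced summands.
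\end{proof}

\subsection{Standard extensions}

A \emph{standard $G$-extension} is a $G$-graded fusion category $\cD$ with $\cD_e\cong\Vc_A$, where $A\in\fX$ is abelian of square-free exponent. The center of $\Vc_A$ is the pointed braided category of the hyperbolic space $A\oplus A^*$, and the Brauer-Picard group of $\Vc_A$ is $O(A\oplus A^*)$ \cite[Corollary 1.2]{ENO3}. So $\cD$ determines a $G$-pair
\[
(V_\cD,U_\cD)=(A\oplus A^*,A^*).
\]
The operations of Subsection \ref{sec:graded} correspond to pullback, orthogonal sum, and the action of $G\wr Y$ on $V_\cD^Y$.

Indecomposable $\Vc_A$-module categories correspond to Lagrangians in $A\oplus A^*$, compatibly with the action of the Brauer-Picard group (see \cite[Section 10]{ENO3} and \cite{NR}). We use this in the following form, where $U=U_\cD$.

\begin{enumerate}
\item[(E1)] The component $\cD_g$ has $|U\cap gU|$ simple objects, each of dimension $[U:U\cap gU]^{1/2}$. In particular they are invertible if and only if $gU=U$.
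\item[(E2)] A connected separable algebra $Q$ in $\cD_e$ determines a Lagrangian $U_Q$, and every Lagrangian occurs. There are $|U\cap U_Q|$ simple right $Q$-modules in $\cD_e$. The category ${}_Q\cD_Q$ of $Q$-bimodules is a standard $G$-extension with pair isomorphic to $(V_\cD,U_Q)$.
\end{enumerate}

Here \emph{connected} means that $\dim\Hom(\unit,Q)=1$. The trivial component of ${}_Q\cD_Q$ is again equivalent to $\Vc_A$, because $O(V_\cD)$ is transitive on Lagrangians.

Let $G^+\subset G$ be the normal subgroup which preserves each family of Lagrangians for every $p$. By (E1), the component $\cD_g$ has integer dimensions exactly when $g\in G^+$, and its squared dimensions modulo rational squares depend only on $gG^+$. A lifted subgroup $K$ lies in $G^+$. A simple $B_K$-bimodule $X$ is supported on one double coset of $K$ and has dimension $\FPdim(X)/|K|$. Therefore
\begin{equation}\label{eq:int}
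\cC(\cD,K)_{\rm int}=\cC(\cD_{G^+},K).
\end{equation}

\begin{lemma}\label{lem:realize}
Let $G\in\fX$.
\begin{enumerate}
\item[(a)] Every $G$-pair becomes the pair of a standard extension after pullback to a cover of $G$.
\item[(b)] A standard $G$-extension whose pair is split acquires a fiber functor after pullback to a cover of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Identify the pair with $(A\oplus A^*,A^*)$. By \cite[Theorem 1.3]{ENO3} there are two successive obstructions to an extension, in $H^3(G,A\oplus A^*)$ and in $H^4(G,\ku^\times)$. They are compatible with pullback, so we apply Lemma \ref{lem:kill} twice.

(b) Choose $Q$ such that $U_Q$ is an invariant complement of $U_\cD$. By (E1) and (E2), the category ${}_Q\cD_Q$ is pointed. Write it as $\Vc_\Lambda^\omega$, where $\Lambda$ is a cover of $G$. Choose a cover $R\to\Lambda$ on which $\omega$ vanishes, and let $f:R\to G$ be the composite. Then $R$ lifts to $f^*({}_Q\cD_Q)={}_Q(f^*\cD)_Q$. Regard $B_R$ as an algebra in $f^*\cD$. Taking the part of degree $e$ identifies right $B_R$-modules in $f^*\cD$ with right $Q$-modules in $\cD_e$. By (E2), this module category has rank one.
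\end{proof}

\subsection{Weakly group-theoretical categories}

The next proposition is a consequence of Natale's description of cores \cite{Na3} and of Clifford theory for graded categories \cite{Ga}.

\begin{proposition}\label{prop:structure}
Let $\fX$ be the class of all finite groups. Every weakly group-theoretical fusion category $\cC$ is equivalent to $\cC(\cD,K)$ for a standard $G$-extension $\cD$ and a lifted subgroup $K$. If $\cC$ is solvable, so is $G$.
\end{proposition}

\begin{proof}
Let $\Rep(G)$ be a maximal Tannakian subcategory of $\cZ(\cC)$. If $\cC$ is solvable then $G$ is solvable. The de-equivariantization of the centralizer of $\Rep(G)$ is called the core of $\cZ(\cC)$. By \cite[Theorem 1.1]{Na3}, the core is either pointed or the product of a pointed category and an Ising category. Moreover, the pointed factor is given by a pre-metric group $(V,q)$ with no nonzero isotropic subgroup stable under all its automorphisms.

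The core is non-degenerate and Witt equivalent to $\cZ(\cC)$, hence Witt trivial \cite[Section 5]{DMNO}. An Ising category is not Witt equivalent to a pointed one, as their central charges show. So the core is pointed, and $V$ has a Lagrangian subgroup $L$.

We check that $V$ is a space. Let $b$ be the bicharacter of $q$, and treat each $p$-primary part separately. The subgroup $I=\{v\in pV: pv=0\}$ is stable under all automorphisms, and $b$ is trivial on it. If $p$ is odd, then $I$ is isotropic, so $I=0$ and $pV=0$.

Let $p=2$. Then $q|_I$ is a character with isotropic kernel, so it is injective and $I\cap L=0$. Hence $2V\cap L=0$ and $2L=0$. Therefore $2V\subset L^\perp=L$, and $2V=0$. The character $q(v)^2=b(v,v)$ equals $b(v,c)$ for an element $c$ fixed by all automorphisms. Since $c\in L^\perp=L$, we get $c=0$, so $q$ takes values $\pm1$.

Thus $V$ is a space with a Lagrangian, and the core is $\cZ(\Vc_A)$ with $A$ of square-free exponent. By \cite[Theorem 1.3]{ENO2}, $\cC$ is Morita equivalent to a $G$-extension $\cD$ of $\Vc_A$. So $\cC\cong{}_B\cD_B$ for a connected separable algebra $B$ in $\cD$.

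The algebra $B_e$ is connected and separable, being the internal End of $B$ in the semisimple $\cD_e$-module category of right $B$-modules. Since $B$ is a simple $B$-module, the pairing $B\otimes B\to B\to\unit$ is non-degenerate. So if $B_g\ne0$, the image of $B_g\otimes B_{g^{-1}}$ is an ideal of $B_e$ containing $\unit$, and equals $B_e$. As for strongly graded rings, it follows that the support $K$ of $B$ is a subgroup and that $B_g\otimes_{B_e}B_h\to B_{gh}$ is an isomorphism for $g,h\in K$. Hence $k\mapsto B_k$ is a lifting of $K$ to the standard extension ${}_{B_e}\cD_{B_e}$, and $\cC\cong\cC({}_{B_e}\cD_{B_e},K)$.
\end{proof}

\section{Deformations of standard extensions}

\subsection{Deformations}

In this section $G$ is a group in $\fX$.

\begin{definition}
A \emph{deformation} over $G$ consists of
\begin{enumerate}
\item covers $\widehat R\xrightarrow{\pi}R\to G$,
\item homomorphisms $s_0,s_1:R\to\widehat R$ with $\pi s_0=\pi s_1=\mathrm{id}$,
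\item a standard $\widehat R$-extension $\cE$ with a lifting of $N=\ker\pi$.
\end{enumerate}
We denote by $J(G)$ the set of classes in $W(G)$ whose pullback to $R$ equals $[s_1^*V_\cE]-[s_0^*V_\cE]$ for some deformation.
\end{definition}

Using fiber products, a deformation can be pulled back along any homomorphism $G'\to G$ in $\fX$. In the same way $R$ can be replaced by any cover of $G$ which maps to $R$ over $G$. Neither operation changes $N$.

\begin{lemma}\label{lem:J}
\begin{enumerate}
\item[(a)] $J(G)$ is a subgroup of $W(G)$.
\item[(b)] Pullback and induction preserve these subgroups.
\item[(c)] A class in $J(G)$ restricts to zero on the trivial subgroup. For odd $p$, its $p$-part has trivial determinant character.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Exchanging $s_0$ and $s_1$ changes the sign of the class. Given two deformations, we may assume that they have the same group $R$. Pull back both categories to $\widehat R_1\times_R\widehat R_2$ and take their product. The kernel $N_1\times N_2$ lifts to it, and the classes add.

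(b) The claim on pullbacks is clear. Let a deformation over $L\subset G$ be given. Consider the maps $\widehat R\wr Y\to R\wr Y\to L\wr Y$, the sections induced by $s_0$ and $s_1$, and the category $\cE\wr Y$ with its lifting of $N^Y$. Pulling these back along $\iota:G\to L\wr Y$ gives a deformation over $G$ for the induced class.

(c) The spaces $s_0^*V_\cE$ and $s_1^*V_\cE$ differ only in the action, which gives the first claim. An isometry preserving a Lagrangian has determinant $1$, so the determinant character depends only on the Witt class. By (E1), $N$ preserves $U_\cE$. Hence the determinant character of $\widehat R$ factors through $\pi$, and has the same pullback under $s_0$ and $s_1$.
\end{proof}

\subsection{Two examples}

\begin{lemma}\label{lem:perm}
Let $V$ be a $G$-space which has a Lagrangian, and let $P\subset G$ be a subgroup. Then $\Ind_P^G[V|_P]-[G:P]\,[V]\in J(G)$.
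\end{lemma}

\begin{proof}
By Lemma \ref{lem:realize}(a) there are a cover $f:R\to G$ and a standard $R$-extension $\cD$ with $V_\cD=f^*V$. Let $Y=G/P$ and $\widehat R=R\times G$, with $\pi$ the first projection. Map $\widehat R$ to $R\wr Y$ by sending $R$ to the diagonal and letting $G$ permute $Y$. Let $\cE$ be the pullback of $\cD\wr Y$. The kernel $N=G$ lifts to $\cE$, since it maps into $\Sym(Y)$. Put $s_0(r)=(r,1)$ and $s_1(r)=(r,f(r))$. Then $s_0^*V_\cE$ is a sum of $|Y|$ copies of $f^*V$, and $s_1^*V_\cE\cong f^*\Ind_P^G(V|_P)$.
\end{proof}

The second example uses the two families of Lagrangians in the space of $2\times2$ matrices.

\begin{lemma}\label{lem:three}
Let $P\ne1$ be a $2$-group in $\fX$ and let $p$ be odd. Let $X$ be a three-dimensional $P$-space over $\F_p$ with trivial determinant character. Then $[X\oplus\ell]\in J(P)$ for a line $\ell$ with trivial action.
\end{lemma}

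\begin{proof}
Note that $\fX$ contains all $2$-groups. For some $c\in\F_p^\times$, the space $X$ is isometric to the space of traceless $2\times2$ matrices with the form $c\det$, and $SO(X)=\PGL_2(\F_p)$ acts by conjugation. Let $V$ be the space of all $2\times2$ matrices with the form $c\det$. Then $V=X\oplus\ell$, where $\ell$ is the line of scalars.

For $a\in\GL_2(\F_p)$ put $d(a)=\diag(\det a,1)$. Let $R$ be a Sylow $2$-subgroup of $\GL_2(\F_p)$ containing all matrices $\diag(t,1)$ of $2$-power order. After a conjugation, the image of $P$ in $\PGL_2(\F_p)$ lies in the image $\overline R$ of $R$. So it is enough to construct a deformation over $\overline R$. Set
\[
\widehat R=\{(a,b)\in R\times R:\det a=\det b\},
\]
\[
\pi(a,b)=b,\qquad s_0(b)=(d(b),b),\qquad s_1(b)=(b,b).
\]
The group $\widehat R$ acts on $V$ by $m\mapsto amb^{-1}$. We have $s_1^*V=X\oplus\ell$. The space $s_0^*V$ is metabolic, since the matrices with zero second row form an invariant Lagrangian.

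Let $U$ be the Lagrangian of matrices with zero second column. By \cite[Theorem 6.1]{EG}, for an elementary abelian $p$-group $A$ with $p$ odd, every homomorphism to $O(A\oplus A^*)$ comes from a graded extension of $\Vc_A$. So there is a standard $\widehat R$-extension $\cE$ with pair $(V,U)$.

It remains to lift $N$. The subgroup $T=\{(a,d(a)):a\in R\}$ contains $N$ and preserves $U$. Hence $\cE_T=\Vc_\Lambda^\omega$, where $\Lambda$ is an extension of the $2$-group $T$ by a $p$-group. Choose a splitting $\sigma:T\to\Lambda$. Pull back $\sigma^*\omega$ along the retraction $\widehat R\to T$ given by $(a,b)\mapsto(a,d(a))$, and divide the associator of $\cE$ by this cocycle. This does not change the pair, and now $T$ lifts to $\cE$.
\end{proof}

\subsection{The Witt classes removed by deformations}

\begin{theorem}\label{thm:witt}
Let $V$ be a $G$-space which has a Lagrangian. Suppose that $G$ preserves each family of Lagrangians of every $V_p$. Then $[V]\in J(G)$.
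\end{theorem}

\begin{proof}
Let $P$ be a Sylow $2$-subgroup of $G$. If $[V|_P]\in J(P)$, then $[G:P]\,[V]\in J(G)$ by Lemmas \ref{lem:J} and \ref{lem:perm}. Since $[G:P]$ is odd, \eqref{eq:four} then gives $[V]\in J(G)$. So we may assume that $G=P$ is a nontrivial $2$-group and that $V=V_p\ne0$.

If $p=2$, each family has an odd number of members. So $P$ fixes a Lagrangian, and $[V]=0$.

Let $p$ be odd. We call one- and two-dimensional spaces over $\F_p$ lines and planes. For a subgroup $L\subset P$, let $J'(L)\subset W(L)$ be generated by $J(L)$ and the classes of lines. If $\Pi$ is a plane, its sum with a line on which $L$ acts by $\det\Pi$ has trivial determinant. So $[\Pi]\in J'(L)$ by Lemma \ref{lem:three}; for $L=1$ this is clear directly.

Induction from a subgroup of index two takes lines to planes, so it preserves the groups $J'$. Every subgroup of $P$ is joined to $P$ by a chain of inclusions of index two. Hence $\Ind_L^PJ'(L)\subset J'(P)$ for all $L$. Applying Lemma \ref{lem:sylow} to the sum of $V$ and a line, we conclude that $[V]\in J'(P)$. The negative of the class of a line is the class of a line, so
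\[
[V]\equiv[\ell_1]+\dots+[\ell_m]\pmod{J(P)},
\]
where $P$ acts on the line $\ell_i$ by a character $\chi_i:P\to\{\pm1\}$. By Lemma \ref{lem:J}(c) and the hypothesis, $\chi_1\cdots\chi_m=1$.

Let $W_0\subset W(P)$ be the subgroup of classes of spaces with trivial action. By Lemma \ref{lem:three}, a sum of three lines with characters $\chi$, $\chi'$, $\chi\chi'$ lies in $J(P)+W_0$. So modulo this subgroup we may replace two lines by one line with the product character. Repeating this, we get $[V]\in J(P)+W_0$.

Finally, $[V]$ and $J(P)$ restrict to zero on the trivial subgroup, and this restriction is injective on $W_0$. Hence $[V]\in J(P)$.
\end{proof}

\begin{corollary}\label{cor:two}
Let $\cD$ be an integral standard $G$-extension. There is a deformation over $G$, with cover $f:R\to G$, such that both $s_0^*\cE$ and $f^*\cD\boxtimes_Rs_1^*\cE$ have fiber functors.
\end{corollary}

\begin{proof}
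We have $G=G^+$. By Theorem \ref{thm:witt} there is a deformation with
\[
[s_1^*V_\cE]-[s_0^*V_\cE]=-[f^*V_\cD].
\]
We are free to add any $R$-pair to the pairs of $s_0^*\cE$ and $s_1^*\cE$ simultaneously. Indeed, after passing to a cover of $R$, it is the pair of a standard extension $\cF$, by Lemma \ref{lem:realize}(a). We then replace $\cE$ by $\cE\boxtimes_{\widehat R}\pi^*\cF$, to which $N$ still lifts.

First add $((s_0^*V_\cE)^-,U_\cE)$. After this, $s_0^*V_\cE$ and $f^*V_\cD\oplus s_1^*V_\cE$ are both metabolic. Next add the two split pairs which Lemma \ref{lem:split} provides for them. Now both categories in the statement have split pairs. By Lemma \ref{lem:realize}(b), they acquire fiber functors on a further cover of $R$.
\end{proof}

\section{Hopf covers and embeddings of Hopf algebras}

\subsection{Existence of Hopf covers}

\begin{theorem}\label{thm:main}
Let $\cC$ be a weakly group-theoretical fusion category. There are a weakly group-theoretical fusion category $\widetilde\cC$ and a surjective tensor functor $\widetilde\cC\to\cC$ with the following properties.
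\begin{enumerate}
\item[(i)] $\widetilde\cC_{\rm int}\cong\Rep(H)$ for a Hopf algebra $H$ of some type $(R,A,\Gamma)$.
\item[(ii)] Every prime dividing $\FPdim(\widetilde\cC)$ or $\dim H$ divides $\FPdim(\cC)$.
\item[(iii)] If $\cC$ is solvable, then $R$ and $\Gamma$ are solvable.
\end{enumerate}
If $\cC$ is integral, then $\widetilde\cC\cong\Rep(H)$. In particular, $\cC$ has a Hopf cover if and only if it is integral.
\end{theorem}

\begin{proof}
Write $\cC=\cC(\cD,K)$ as in Proposition \ref{prop:structure}. Let $\fX$ be the class of groups whose orders involve only primes dividing $\FPdim(\cC)=\FPdim(\cD)$. If $\cC$ is solvable, take only the solvable groups of this kind. Then $G$ and $V_\cD$ lie in $\fX$. Apply Corollary \ref{cor:two} to $\cD_{G^+}$. We obtain a deformation $(\widehat R\xrightarrow{\pi}R\to G^+,\,s_0,s_1,\cE)$.

\emph{Step 1: we make $R$ a subgroup of $G$.} Let $Y_0$ be a set of representatives of $G/G^+$. Let $f:R'\to G$ be the pullback of $R\wr Y_0\to G^+\wr Y_0$ along the monomial homomorphism. The component at $1\in Y_0$ is a homomorphism $f^{-1}(G^+)\to R$ over $G^+$. Pulling back the deformation along it, we may assume that $R=f^{-1}(G^+)$.

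Now apply Lemma \ref{lem:regular} to $f$. Since $\cC$ is a quotient of $\cC(\rho^*\cD,K')$, we may replace $(G,\cD,K)$ by $(S,\rho^*\cD,K')$. Then $G=R'K$, $R'\cap K=1$ and $R=R'\cap G^+$. As $K\subset G^+$, we have reached the following situation:
\begin{itemize}
\item $R\subset G$, $G^+=RK$, and $K$ acts freely on $G/R$;
\item $s_0^*\cE$ and $\cD_R\boxtimes_Rs_1^*\cE$ have fiber functors.
\end{itemize}

\emph{Step 2: the category $\widetilde\cC$.} Since $K$ acts freely on $G/R$, there is a set of representatives $Y\ni1$ of $G/R$ with $KY=Y$. The monomial homomorphism $\iota:G\to R\wr Y$ then maps $K$ into $\Sym(Y)$. We also write $\pi$ and $s_0$ for the induced maps of wreath products. Define
\[
\Sigma=\{(g,w)\in G\times(\widehat R\wr Y):\iota(g)=\pi(w)\},
\qquad
\widetilde\cD=\bigoplus_{(g,w)\in\Sigma}\cD_g\boxtimes(\cE\wr Y)_w.
\]
The group $\Sigma$ is an extension of $G$ by $N^Y$, so it lies in $\fX$, and $\widetilde\cD$ is a standard $\Sigma$-extension.

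Let $\Gamma\subset\Sigma$ be the preimage of $K$. It is contained in $K\times(N\wr Y)$, so the liftings of $K$ and $N$ give a lifting of $\Gamma$ to $\widetilde\cD$. Put $\widetilde\cC=\cC(\widetilde\cD,\Gamma)$. This category is Morita equivalent to $\widetilde\cD$, hence weakly group-theoretical.

\emph{Step 3: the functor to $\cC$.} Let $G_0=\{(g,s_0\iota(g)):g\in G\}$, and identify it with $G$. Then $\Sigma=G_0\Gamma$ and $G_0\cap\Gamma=K$. By Lemma \ref{lem:restrict}(a), $\widetilde\cC$ maps onto $\cC(\widetilde\cD_{G_0},K)$. We have
\[
\widetilde\cD_{G_0}=\cD\boxtimes_G\iota^*\big((s_0^*\cE)\wr Y\big).
\]
The category $(s_0^*\cE)\wr Y$ has a fiber functor which is the usual one on $\Vc_{\Sym(Y)}$. Applying it to the second factor gives a surjective tensor functor $\widetilde\cD_{G_0}\to\cD$. Since $\iota(K)\subset\Sym(Y)$, this functor takes the lifting $k\mapsto\delta_k\boxtimes\iota(k)$ to the given lifting $k\mapsto\delta_k$, including its tensor structure. So it induces a tensor functor $\cC(\widetilde\cD_{G_0},K)\to\cC(\cD,K)$. The latter is surjective, because every $B_K$-bimodule is a summand of one of the form $B_K\otimes X\otimes B_K$.

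\emph{Step 4: the fiber functor.} The category $\cE$ is integral, since $\widehat R=Ns_0(R)$, the subgroup $N$ lifts, and $s_0^*\cE$ has a fiber functor. So $\cE\wr Y$ is integral, and $\Sigma^+$ is the preimage of $G^+$. By \eqref{eq:int}, we have $\widetilde\cC_{\rm int}=\cC(\widetilde\cD_{\Sigma^+},\Gamma)$.

Let $Y'=Y\setminus\{1\}$. For $r\in R$ we have $\iota(r)=(r,\iota'(r))\in R\times(R\wr Y')$, where $\iota'$ is a homomorphism. We lift the first component by $s_1$ and the second by $s_0$, and obtain the subgroup
\[
R_1=\big\{\big(r,\,(s_1(r),\,s_0\iota'(r))\big):r\in R\big\}\subset\Sigma.
\]
Since $G^+=RK$ and $R\cap K=1$, we have $\Sigma^+=R_1\Gamma$ and $R_1\cap\Gamma=1$. Moreover,
\[
\widetilde\cD_{R_1}=\big(\cD_R\boxtimes_Rs_1^*\cE\big)\boxtimes_R(\iota')^*\big((s_0^*\cE)\wr Y'\big),
\]
and both factors have fiber functors. Lemma \ref{lem:restrict}(b) now gives (i). Properties (ii) and (iii) hold because $\Sigma$ and $V_{\widetilde\cD}$ lie in $\fX$.

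If $\cC$ is integral, so is $\widetilde\cC$, because tensor functors preserve dimensions. Conversely, every quotient of a category $\Rep(H)$ is integral.
\end{proof}

\subsection{Semisimple Hopf and quasi-Hopf algebras}

For an invertible counital element $J\in H\otimes H$, we denote by $H^J$ the quasi-Hopf algebra obtained by twisting $H$ by $J$. If $J$ satisfies the $2$-cocycle equation, we call it a \emph{Hopf twist}, and then $H^J$ is a Hopf algebra.

\begin{corollary}\label{cor:cayley}
Let $H'$ be a weakly group-theoretical semisimple quasi-Hopf algebra. There are a Hopf algebra $H$ of some type $(R,A,\Gamma)$, a twist $J$, and an embedding of quasi-bialgebras $H'\to H^J$. Every prime dividing $\dim H$ divides $\dim H'$. If $H'$ is a Hopf algebra, then $J$ is a Hopf twist and $H'$ is a Hopf subalgebra of $H^J$.
\end{corollary}

\begin{proof}
The category $\Rep(H')$ is integral, so Theorem \ref{thm:main} gives a Hopf cover $F:\Rep(H)\to\Rep(H')$. Since $F$ preserves dimensions and $H$ is semisimple, $F$ is isomorphic, as a linear functor, to restriction along an algebra homomorphism $j:H'\to H$. Every simple $H'$-module occurs in a restricted module, so $j$ is injective.

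The tensor structure of $F$ is given by an invertible element $J\in H\otimes H$, which we normalize to be counital. The axioms of a tensor functor say that $j$ takes the coproduct and the associator of $H'$ to those of $H^J$. If the associator of $H'$ is trivial, so is that of $H^J$, which is the $2$-cocycle equation for $J$.
\end{proof}

\begin{corollary}\label{cor:burnside}
Let $p$ and $q$ be primes. Every semisimple Hopf algebra of dimension $p^aq^b$ is a Hopf subalgebra of a Hopf twist of a semisolvable Hopf algebra $H$ of dimension $p^cq^d$. One can take $H$ to be an iterated extension of group algebras of cyclic groups of orders $p$ and $q$.
\end{corollary}

\begin{proof}
Fusion categories of dimension $p^aq^b$ are solvable \cite[Theorem 1.6]{ENO2}, so Corollary \ref{cor:cayley} applies. The groups $R$, $A$, $\Gamma$ are solvable $\{p,q\}$-groups. Hence $\ku^R$, $\ku^A$ and $\ku\Gamma$ are iterated extensions of the stated kind.
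\end{proof}

The middle factor in \eqref{eq:type} is needed exactly when the category is not group-theoretical.

\begin{proposition}\label{prop:gt}
A fusion category is group-theoretical if and only if it has a Hopf cover by a Hopf algebra of type $(R,0,\Gamma)$, that is, by an abelian extension.
\end{proposition}

\begin{proof}
Abelian extensions are group-theoretical \cite{Na1}, and so are quotients of group-theoretical categories \cite[Proposition 8.44]{ENO1}. Conversely, a group-theoretical category has the form $\cC(\cD,K)$ with $\cD=\Vc_G^\omega$. Choose a cover $R\to G$ on which $\omega$ vanishes and apply Lemma \ref{lem:regular}. Then $(\rho^*\cD)_R\cong\Vc_R$ has a fiber functor, and we conclude by Lemma \ref{lem:restrict}(b).
\end{proof}

\begin{remark}
By Proposition \ref{prop:gt} and the examples of \cite{Ni}, one cannot always take $A=0$ in Corollary \ref{cor:cayley}. The twist cannot be omitted either. Indeed, a simple Hopf subalgebra of an extension embeds in the kernel or in the quotient. So a simple Hopf subalgebra of a Hopf algebra of type $(R,A,\Gamma)$ is commutative or cocommutative, whereas the simple Hopf algebras of dimension $p^2q^2$ in \cite{GaN} are neither.
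\end{remark}

\begin{thebibliography}{WWWW}

\bibitem[A1]{A1} N. Andruskiewitsch, \emph{About finite dimensional Hopf algebras}, Contemp. Math. 294 (2002), 1--57.

\bibitem[A2]{A2} N. Andruskiewitsch, \emph{On finite-dimensional Hopf algebras}, Proceedings of the ICM, Seoul 2014, Vol. II, 117--141; arXiv:1403.7838.

\bibitem[CF]{CF} R. Carter and P. Fong, \emph{The Sylow $2$-subgroups of the finite classical groups}, J. Algebra 1 (1964).

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013).

\bibitem[De]{De} P. Deligne, \emph{Les constantes locales de l'\'equation fonctionnelle de la fonction $L$ d'Artin d'une repr\'esentation orthogonale}, Invent. Math. 35 (1976).

\bibitem[EG]{EG} P. Etingof and C. Galindo, \emph{Reflection fusion categories}, J. Algebra 516 (2018).

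\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[ENO1]{ENO1} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).

\bibitem[ENO2]{ENO2} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. 226 (2011).

\bibitem[ENO3]{ENO3} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, with an appendix by E. Meir, Quantum Topol. 1 (2010).

\bibitem[Ga]{Ga} C. Galindo, \emph{Clifford theory for graded fusion categories}, Israel J. Math. 192 (2012).

\bibitem[GGM]{GGM} C. Galindo, C. Gallego and Y. Morales, \emph{Fiber functors of equivariantizations of finite tensor categories}, arXiv:2607.10525.

\bibitem[GaN]{GaN} C. Galindo and S. Natale, \emph{Simple Hopf algebras and deformations of finite groups}, Math. Res. Lett. 14 (2007); arXiv:math/0608734.

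\bibitem[Ge]{Ge} S. Gelaki, \emph{Basic quasi-Hopf algebras of dimension $n^3$}, J. Pure Appl. Algebra 198 (2005).

\bibitem[GeN]{GeN} S. Gelaki and D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. 217 (2008).

\bibitem[MW]{MW} S. Montgomery and S. Witherspoon, \emph{Irreducible representations of crossed products}, J. Pure Appl. Algebra 129 (1998).

\bibitem[Na1]{Na1} S. Natale, \emph{On group theoretical Hopf algebras and exact factorizations of finite groups}, J. Algebra 270 (2003).

\bibitem[Na2]{Na2} S. Natale, \emph{Semisolvability of semisimple Hopf algebras of low dimension}, Mem. Amer. Math. Soc. 186 (2007).

\bibitem[Na3]{Na3} S. Natale, \emph{The core of a weakly group-theoretical braided fusion category}, Internat. J. Math. 29 (2018).

\bibitem[Ni]{Ni} D. Nikshych, \emph{Non group-theoretical semisimple Hopf algebras from group actions on fusion categories}, Selecta Math. 14 (2008); arXiv:0712.0585.

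\bibitem[NR]{NR} D. Nikshych and B. Riepel, \emph{Categorical Lagrangian Grassmannians and Brauer-Picard groups of pointed fusion categories}, J. Algebra 411 (2014).

\bibitem[PRR]{PRR} A. Perez-Lona, D. Robbins, S. Roy, E. Sharpe, T. Vandermeulen and X. Yu, \emph{Anomaly resolution by non-invertible symmetries}, preprint (2025).

\bibitem[Sa]{Sa} G. Sabidussi, \emph{Vertex-transitive graphs}, Monatsh. Math. 68 (1964).

\bibitem[Ta]{Ta} Y. Tachikawa, \emph{On gauging finite subgroups}, SciPost Phys. 8 (2020).

\bibitem[WWW]{WWW} J. Wang, X.-G. Wen and E. Witten, \emph{Symmetric gapped interfaces of SPT and SET states: systematic constructions}, Phys. Rev. X 8 (2018).

\end{thebibliography}

\end{document}
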